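\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Rn}{\mathcal R_n}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Exact minimax asymptotics for Wasserstein deconvolution\\ with supersmooth errors in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of a probability measure on $\R^d$, for the Wasserstein metric $W_p$, from a sample corrupted by an additive supersmooth noise with known distribution. Dedecker and Michel found the order of the minimax risk under a moment of order larger than $2p$. We find its exact asymptotic equivalent, for every $d$ and every $p\geq1$, and we show that the necessary and sufficient condition is a moment of order $p$ with a logarithmic factor. The coordinates of the noise may be dependent. The limiting constant is the value of an optimal recovery problem, which we solve for $p=1,2$ when the noise is one-dimensional. For $\mathcal N(0,\sigma^2)$ errors, the minimax risk is equivalent to $\pi\sigma/(2\sqrt{\log n})$ for $W_1$ and to $\pi^2\sigma^2/(3\log n)$ for $W_2^2$.
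\end{abstract}

\section{Introduction}

Let $Y_1,\dots,Y_n$ be observations from the convolution model
\begin{equation}\label{model}
Y_i=X_i+\e_i
\end{equation}
in $\R^d$. The vectors $X_i$ and $\e_i$ are all independent. The common law $\mu$ of the $X_i$ is unknown, and the common law $\mu_\e$ of the $\e_i$ is known. We estimate $\mu$, and we measure the error with the Wasserstein distance of order $p\in[1,\infty)$,
$$
W_p(\mu,\nu)=\inf\big\{(\E\|X-X'\|^p)^{1/p}:\ X\sim\mu,\ X'\sim\nu\big\},
$$
where $\|\cdot\|$ is the Euclidean norm. This loss requires no density for $\mu$, and it was brought into deconvolution in \cite{CCDM} for the needs of geometric inference.

Dedecker and Michel \cite{DM} proved that the minimax risk for $W_p^p$ is of order $(\log n)^{-p/\beta}$ when the noise is supersmooth of order $\beta$. They assume that the noise has independent coordinates in some basis, that several derivatives of the reciprocals of the marginal characteristic functions are controlled, and that both $\mu$ and $\mu_\e$ have a moment of order $2p+a$ with $a>1$. In dimension one these conditions were relaxed in \cite{DFM}, where a weak moment of order $2p$ is still needed. Logarithmic rates are also known for Bayesian and maximum likelihood procedures \cite{Ngu,SGS}, and the case of a vanishing noise is treated in \cite{DuM}. The recent papers \cite{RS,Scr} deal with ordinary smooth errors. All these results give orders of magnitude. Exact constants are available for the deconvolution of smooth densities under quadratic losses \cite{Efr,BT}, but we know of none for a Wasserstein loss.

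The present paper determines the exact constant, together with the weakest moment condition under which it holds. As in Donoho's work on the supremum norm \cite{Don}, the constant comes from a deterministic recovery problem. Here the problem is to recover a probability measure from the restriction of its Fourier transform to a given set. Bounds for the analogous $W_1$ problem on the torus can be found in \cite{CHKW,CDH}.

We first fix some notation. We write $\mu^*(t)=\int e^{i\langle t,x\rangle}\mu(dx)$ for the Fourier transform and $\star$ for convolution, and we identify a density with the measure it defines. The set of probability measures with a finite moment of order $p$ is $\mathcal P_p$. A \emph{weight} is a nondecreasing function $w:[0,\infty)\to[1,\infty)$ which is bounded by a polynomial. For $M>0$, let
$$
\mathcal D_w(M,p)=\Big\{\mu:\int\|x\|^pw(\|x\|)\,\mu(dx)\leq M\Big\},
\qquad
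\Rn=\inf_{\tilde\mu_n}\ \sup_{\mu\in\mathcal D_w(M,p)}\E_{(\mu\star\mu_\e)^{\otimes n}}W_p^p(\tilde\mu_n,\mu),
$$
where the infimum runs over all estimators whose values are probability measures. Given $\Omega\subset\R^d$, we call a nonempty set $\F\subset\mathcal P_p$ an \emph{$\Omega$-family} if all its members have the same Fourier transform on $\Omega$. We put
\begin{equation}\label{kappa}
\rad_p(\F)=\inf_\nu\,\sup_{\mu\in\F}W_p(\mu,\nu),
\qquad
\kappa_p(\Omega)=\sup\{\rad_p(\F):\ \F\text{ is an $\Omega$-family}\},
\end{equation}
where $\nu$ runs over all probability measures. Thus $\kappa_p(\Omega)$ is the smallest error that one can guarantee when $\mu^*$ is known exactly on $\Omega$.

For Gaussian errors, our results read as follows.

\begin{thm}\label{ThG}
In model \eqref{model}, let $\e_1$ be Gaussian with covariance matrix $\Sigma\neq0$, and let $E_\Sigma=\{t:\langle t,\Sigma t\rangle<1\}$. Let $p\geq1$, let $w$ be a weight, and put $\ell=\liminf_{r\to\infty}w(r)/(\log r)^{p/2}$.
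\begin{enumerate}
\item We have $0<\kappa_p(E_\Sigma)<\infty$, and the relation
$$
\lim_{n\to\infty}(\log n)^{p/2}\,\Rn=\kappa_p(E_\Sigma)^p
$$
holds for every $M>0$ if and only if $\ell=\infty$.
\item For any $M>0$, the risk $\Rn$ is of order $(\log n)^{-p/2}$ if and only if $\ell>0$.
\item If $\Sigma$ has rank one, with nonzero eigenvalue $\sigma^2$, then
$$
\kappa_1(E_\Sigma)=\frac{\pi\sigma}2\qquad\text{and}\qquad\kappa_2(E_\Sigma)^2=\frac{\pi^2\sigma^2}3 .
$$
\item If $\Sigma$ is $\sigma^2$ times an orthogonal projection of rank $d_0$, then
$$c_0\,\sigma(d_0+p)\leq\kappa_p(E_\Sigma)\leq4\sigma(d_0+p),$$
where $c_0>0$ is an absolute constant.
\end{enumerate}
\end{thm}

In particular, a moment of any order larger than $p$ suffices, and the limit depends neither on this order nor on $M$. The same limit holds on the classes used in \cite{DM} (see Section \ref{sec:ex}), so Theorem \ref{ThG} sharpens their Theorem 1. Theorem \ref{ThGen} below extends the first two items to general supersmooth errors. We obtain a closed form for the constant \eqref{kappa} only for a one-dimensional noise and $p\in\{1,2\}$.

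Section \ref{sec:low} contains the lower bounds. Section \ref{sec:up} contains the matching upper bound and some examples. The constant is studied in Section \ref{sec:const}, and the remaining questions are discussed in Section \ref{sec:disc}. Standard tools and elementary properties of $\kappa_p$ are collected in the Appendix.

\section{Lower bounds}\label{sec:low}

\subsection{Main result}

Fix $\beta>0$ and a continuous even function $\psi:\R^d\to[0,\infty)$, not identically zero, such that $\psi(st)=s^\beta\psi(t)$ for $s>0$. Put
$$
\Omega=\{t:\psi(t)<1\},\qquad T_n=(\log n)^{1/\beta}.
$$
The set $\Omega$ may be unbounded. The case to keep in mind is $|\mu_\e^*|^2=e^{-\psi}$, for which $T_n\Omega$ is the set of frequencies where $|\mu_\e^*|>n^{-1/2}$. The following condition says that the noise erases the other frequencies.

\begin{description}
\item[(L)] For every $t_0$ with $\psi(t_0)>1$, there are an open ball $O\ni t_0$ and probability measures $\lambda,\lambda'$ with $\mu_\e=\lambda\star\lambda'$, such that $t\mapsto\lambda^*(Tt)$ is $C^\infty$ on $O$ for large $T$, and such that for every multi-index $\alpha$ (including $0$) there is $b>1$ with
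$$
\sup_{t\in O}\big|\partial_t^\alpha[\lambda^*(Tt)]\big|^2=\mathcal O\big(e^{-bT^\beta}\big)\quad\text{as }T\to\infty .
$$
\end{description}
In most examples one takes $\lambda=\mu_\e$.

\begin{thm}\label{ThL}
Let $p\geq1$, $M>0$, and let $w$ be a weight.
\begin{enumerate}
\item Under (L), $\ \liminf_{n\to\infty}T_n^p\,\Rn\geq\kappa_p(\Omega)^p$.
\item Assume instead that $\mu_\e=\lambda\star\lambda'$, where $\lambda$ has a finite moment of some order $q>0$ and $|\lambda^*(t)|\leq C_1\exp(-c_1\|t\|^\beta)$ on a nonempty open cone, with $c_1>0$. Then $\liminf_{n\to\infty}T_n^p\,\Rn>0$.
\item For any noise and any $n\geq2$, $\ \Rn\geq2^{-p-2}M/w\big((nM)^{1/p}\big)$.
\end{enumerate}
\end{thm}

The second item applies to every noise allowed in \cite[Theorem 2]{DM}: take for $\lambda$ the law of the supersmooth component, whose tail condition implies a moment of positive order.

\subsection{Proof of Theorem \ref{ThL}}

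The following objects are used throughout the paper. Let $\chi$ be the square of the Fourier transform of a smooth even density supported in the ball of radius $1/3$. Then $\chi$ is a Schwartz function, $0\leq\chi\leq1=\chi(0)$, and $\chi^*$ is supported in the open unit ball. Put
$$
\chi_R(x)=\chi(x/R),\qquad k=\chi\Big/\!\int\chi,\qquad k_L(x)=L^dk(Lx).
$$
The transforms $\chi_R^*$ and $k_L^*$ are supported in the balls of radii $1/R$ and $L$, and $W_p(\mu,\mu\star k_L)\leq C/L$ for every $\mu$. For an integer $N>d+p$, let $\rho$ be the density proportional to $(1+\|x\|)^{-N}$. The image of $\mu$ by $x\mapsto Sx$ is denoted by $\mu^S$. The constant $C$ may change from line to line.

Following Fan \cite{Fan} and \cite{DM}, we use band-limited perturbations of a density with polynomial tails. In place of their hypercube of hypotheses, we shrink a nearly extremal $\Omega$-family towards the origin. The next lemma then loses nothing in the constant.

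\begin{lem}\label{common}
Let $\mu_1,\dots,\mu_m\in\mathcal D_w(M,p)$ and $P_i=(\mu_i\star\mu_\e)^{\otimes n}$. If a positive measure $P_0$ of mass $z>0$ satisfies $P_0\leq P_i$ for all $i$, then $\Rn\geq z\,\rad_p(\{\mu_1,\dots,\mu_m\})^p$.
\end{lem}

\begin{proof}
Given an estimator $\tilde\mu_n$, let $\nu=z^{-1}\int\tilde\mu_n\,dP_0$. By the convexity inequality \eqref{convex},
$$
\int W_p^p(\tilde\mu_n,\mu_i)\,dP_i\geq\int W_p^p(\tilde\mu_n,\mu_i)\,dP_0\geq z\,W_p^p(\nu,\mu_i).
$$
Take the maximum over $i$.
\end{proof}

The choice $P_0=\min_iP_i$ gives $z\geq1-\sum_i\|P_i-P_1\|_{TV}$.

\begin{lem}\label{regular}
Let $r<\kappa_p(\Omega)$ and $N>d+p$. There exist $\tau>0$ and densities $g_1,\dots,g_m$ such that $\rad_p(\{g_1,\dots,g_m\})>r$ and $\tau\rho\leq g_i\leq C\rho$, and such that each $(g_i-g_1)^*$ is $C^\infty$ with compact support in $\{\psi>1\}$.
\end{lem}

\begin{proof}
By Lemma \ref{basic} of the Appendix, some finite $\Omega$-family has radius larger than $r$. After a contraction by a factor close to $1$, the radius is still larger than $r$, and the transforms agree on $\{\psi<1+\eta\}$ for some $\eta>0$. Convolve with $k_L$, with $L$ so large that the radius remains larger than $r$. This gives smooth densities $f_1,\dots,f_m$, all of whose derivatives are bounded, and $(f_i-f_1)^*$ is supported in the compact set $K=\{\psi\geq1+\eta,\ \|t\|\leq L\}$.

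The functions $\chi_Rf_i$ belong to the Schwartz class. The transform of $\chi_R(f_i-f_1)$ is supported within distance $1/R$ of $K$, hence in $\{\psi>1\}$ when $R$ is large. In particular it vanishes at $0$, so $z_R=\int\chi_Rf_i$ does not depend on $i$. Put
$$g_i=(1-\tau)\,\chi_Rf_i/z_R+\tau\rho .$$
By \eqref{tv} and dominated convergence, $W_p(g_i,f_i)\to0$ as $R\to\infty$ and $\tau\to0$. It remains to take $R$ large and $\tau$ small.
\end{proof}

\noindent\textbf{Proof of Item 1.}
Let $0<r<\kappa_p(\Omega)$, choose $N$ such that $\int\|x\|^pw(\|x\|)\rho(x)dx<\infty$, and take $g_1,\dots,g_m$ from Lemma \ref{regular}. Write $T=T_n$ and $\mu_i=g_i^{1/T}$. For $T\geq1$,
$$
\int\|x\|^pw(\|x\|)\,\mu_i(dx)\leq T^{-p}\int\|x\|^pw(\|x\|)g_i(x)\,dx,
$$
so $\mu_i\in\mathcal D_w(M,p)$ for large $n$. The radius of $\{\mu_1,\dots,\mu_m\}$ exceeds $r/T$. Under $\mu_i$, the vector $TY_1$ has density $\mu_\e^T\star g_i$. We claim that
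\begin{equation}\label{chi2}
D_i:=\int\frac{|\mu_\e^T\star(g_i-g_1)|^2}{\mu_\e^T\star g_1}=o(1/n).
\end{equation}
Given this bound on the chi-square divergence, $\|P_i-P_1\|_{TV}^2\leq(1+D_i)^n-1\to0$. Lemma \ref{common} yields $\liminf T_n^p\Rn\geq r^p$, which proves Item 1.

\medskip
\noindent\textbf{Proof of \eqref{chi2}.}
For a probability measure $\lambda$ and a complex Schwartz function $h$, put
$$
\mathcal N_\lambda(h)=\Big(\int\frac{|\lambda\star h|^2}{\lambda\star\rho}\Big)^{1/2}.
$$
This is a seminorm in $h$, and $D_i\leq\tau^{-1}\mathcal N_{\mu_\e^T}(g_i-g_1)^2$. For $v>0$, the Cauchy--Schwarz inequality gives $|\lambda'\star u|^2/(\lambda'\star v)\leq\lambda'\star(|u|^2/v)$. Hence $\mathcal N_{\lambda\star\lambda'}\leq\mathcal N_\lambda$.

By a smooth partition of unity, $g_i-g_1$ is a finite sum of Schwartz functions $h$, each with $h^*$ compactly supported in one of the balls $O$ of Condition (L). Fix such an $h$ and the corresponding $\lambda$. For $T\geq1$ we have $1+\|x-Ty\|\leq T(1+\|x\|)(1+\|y\|)$, so that $\lambda^T\star\rho(x)\geq C^{-1}T^{-N}(1+\|x\|)^{-N}$. By Plancherel's identity and (L),
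\begin{align*}
\mathcal N_{\mu_\e^T}(h)^2\leq\mathcal N_{\lambda^T}(h)^2
&\leq CT^N\int(1+\|x\|)^N|\lambda^T\star h(x)|^2dx\\
&\leq CT^N\sum_{|\alpha|\leq N}\int\big|\partial_t^\alpha[h^*(t)\lambda^*(Tt)]\big|^2dt\leq CT^Ne^{-bT^\beta}
\end{align*}
for some $b>1$. Since $e^{T^\beta}=n$, this is $o(1/n)$.

\medskip
\noindent\textbf{Proof of Item 2.}
Choose $t_0$ with $\|t_0\|>2$ such that the ball of center $t_0$ and radius $1$ lies in the cone. The functions
\begin{equation}\label{fpm}
f_\pm(x)=k(x)\big(1\pm\cos\langle t_0,x\rangle\big)
\end{equation}
are two distinct densities. The transform of $h=f_+-f_-$ is supported in the two unit balls centered at $\pm t_0$. Let $S=(A\log n)^{1/\beta}$. Fourier inversion gives $\|\lambda^S\star h\|_\infty\leq Cn^{-c_1A}$. Using this on $\{\|x\|\leq R\}$, and $|h|\leq2k$ with Markov's inequality elsewhere, we get
$$
\|\mu_\e^S\star h\|_{\mathbb L^1}\leq\|\lambda^S\star h\|_{\mathbb L^1}\leq CR^dn^{-c_1A}+C(S/R)^q .
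$$
For $R=n^{2/q}$ and $c_1A=2+2d/q$, this is $o(1/n)$. Apply Lemma \ref{common} to $f_+^{1/S}$ and $f_-^{1/S}$, which belong to $\mathcal D_w(M,p)$ for large $n$ and whose radius is a positive constant times $1/S$.

\medskip
\noindent\textbf{Proof of Item 3.}
Choose $x$ with $\|x\|^p=nM/w((nM)^{1/p})$. Since $\|x\|\leq(nM)^{1/p}$, the measures $\mu_1=\delta_0$ and $\mu_2=(1-\frac1n)\delta_0+\frac1n\delta_x$ belong to $\mathcal D_w(M,p)$. We have $P_2\geq(1-\frac1n)^nP_1\geq P_1/4$, and the radius is at least $\frac12W_p(\mu_1,\mu_2)=\frac12n^{-1/p}\|x\|$. Apply Lemma \ref{common} with $P_0=P_1/4$. \qed

\section{Upper bounds}\label{sec:up}

\subsection{Main result}

The upper bound involves only the modulus of $\mu_\e^*$, and it allows this function to have zeros.

\begin{description}
\item[(U)] For every compact set $Q\subset\Omega$ there is $c\in(0,1)$ such that, for large $T$, the set
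$$\big\{t\in Q:\ |\mu_\e^*(Tt)|^2<e^{-(1-c)T^\beta}\big\}$$
has Lebesgue measure at most $e^{-cT^\beta}$.
\end{description}

\begin{thm}\label{ThU}
Assume (U). Let $p\geq1$, $M>0$, and let $w$ be a weight. For every $\eta>0$ there are $a>0$ and $C>0$ such that, for large $n$,
$$
\Rn^{1/p}\leq\frac{\kappa_p(\Omega)+\eta}{T_n}+\frac C{w(n^a)^{1/p}} .
$$
\end{thm}

If $|\mu_\e^*(t)|\geq c_2\exp(-C_2\|t\|^\beta)$ for some $c_2,C_2>0$, then (U) holds with $\psi(t)=2C_2\|t\|^\beta$. The rate of \cite[Theorem 4]{DM} therefore needs no independence, no differentiability and no moment of the noise.

\subsection{Proof of Theorem \ref{ThU}}

The main step shows that measures whose transforms nearly agree can be moved slightly so that their transforms agree exactly.

\begin{prop}\label{repair}
Let $Q$ and $Q'$ be compact symmetric subsets of $\R^d$, with $0\in Q$ and $Q$ in the interior of $Q'$. There are positive constants $C,R_0,s$, depending only on $d,p,Q,Q'$, with the following property. If $\F\subset\mathcal P_p$ satisfies $\int_{Q'}|\mu^*-\nu^*|\leq\delta$ for all $\mu,\nu\in\F$, then for every $R\geq R_0$,
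$$
\rad_p(\F)\leq\kappa_p(Q)+C\Big(R^s\delta+\sup_{\mu\in\F}\int\|x\|^p\min(1,\|x\|/R)\,\mu(dx)\Big)^{1/p}.
$$
\end{prop}

We deduce the theorem first and prove the proposition afterwards.

\medskip
\noindent\textbf{Choice of the frequencies.}
For $\theta\in(0,1)$ and $L>0$, let $Q=\{\psi\leq\theta^\beta,\ \|t\|\leq L\}$. Convolution with $k_L$ turns a $Q$-family into a $\theta\Omega$-family. By Lemma \ref{basic}, $\kappa_p(Q)\leq\kappa_p(\Omega)/\theta+C/L$. Fix $\theta$ and $L$ such that $\kappa_p(Q)\leq\kappa_p(\Omega)+\eta/2$. Let $Q'\subset\Omega$ be a compact symmetric set containing $Q$ in its interior, and let $c$ be the constant given by (U) for $Q'$.

\medskip
\noindent\textbf{The estimator.}
Write $T=T_n$ and $A_n=\{t\in Q':|\mu_\e^*(Tt)|^2\geq n^{-(1-c)}\}$. Define
$$
Z_n(t)=\frac1{n\,\mu_\e^*(Tt)}\sum_{j=1}^ne^{iT\langle t,Y_j\rangle}\ \text{ on }A_n,\qquad Z_n(t)=0\ \text{ on }Q'\setminus A_n,
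$$
and $\Delta_n(\nu)=\int_{Q'}|Z_n(t)-\nu^*(Tt)|\,dt$. For $t\in A_n$, the variable $Z_n(t)$ has mean $\mu^*(Tt)$ and variance at most $n^{-c}$. For large $n$, the set $Q'\setminus A_n$ has measure at most $n^{-c}$. Hence $\E\Delta_n(\mu)\leq Cn^{-c/2}$. With $\delta=n^{-c/4}$ we get, uniformly in $\mu$,
\begin{equation}\label{bad}
P(\Delta_n(\mu)>\delta)\leq Cn^{-c/4}.
\end{equation}

The class $\mathcal D_w(M,p)$ is separable for the pseudometric $d_n(\nu,\nu')=\int_{Q'}|\nu^*(Tt)-\nu'^*(Tt)|\,dt$. Let $(\xi_j)_{j\geq1}$ be a dense sequence, and put
$$
\F_j=\{\nu\in\mathcal D_w(M,p):d_n(\nu,\xi_j)\leq3\delta\},\qquad r_n=\frac1n+\sup_j\rad_p(\F_j).
$$
For each $j$, fix a probability measure $\nu_j$ within $W_p$-distance $r_n$ of every member of $\F_j$. Let $J$ be the first index such that $\Delta_n(\xi_J)<2\delta$, and $J=1$ if there is none. The estimator is $\hat\mu_n=\nu_J$. It is measurable because $J$ is.

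\medskip
\noindent\textbf{The risk.}
If $\Delta_n(\mu)\leq\delta$, then such an index exists by density, and $\mu\in\F_J$ by the triangle inequality. In that case $W_p(\hat\mu_n,\mu)\leq r_n$. In all cases, $W_p(\hat\mu_n,\mu)\leq r_n+W_p(\xi_J,\mu)\leq r_n+2M^{1/p}$. By \eqref{bad},
\begin{equation}\label{risk}
\Rn^{1/p}\leq r_n+Cn^{-c/(4p)}.
\end{equation}
Apply Proposition \ref{repair} to $\{\nu^T:\nu\in\F_j\}$, with $6\delta$ in place of $\delta$ and with $R=n^{2a}$, where $a=c/(16s)$. Then $R^s\delta=n^{-c/8}$. For $\nu\in\mathcal D_w(M,p)$, splitting the second integral below at $\|x\|=n^a$ gives
$$
\int\|x\|^p\min\Big(1,\frac{\|x\|}R\Big)\nu^T(dx)=T^p\int\|x\|^p\min\Big(1,\frac{T\|x\|}R\Big)\nu(dx)\leq T^pM\Big(\frac T{n^a}+\frac1{w(n^a)}\Big).
$$
Therefore $Tr_n\leq\kappa_p(Q)+o(1)+CT\,w(n^a)^{-1/p}$. Together with \eqref{risk}, this proves the theorem. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{repair}.}
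Fix $\mu_0\in\F$ and take $N=d+\lceil p\rceil+1$ in the definition of $\rho$. Let $v$ be a real Schwartz function such that $v^*=1$ on $Q$ and $v^*$ is supported in the interior of $Q'$. Choose $R_0\geq1$ such that $Q'$ contains all points within distance $1/R_0$ of this support. For $\mu\in\F$, define the real function $e_\mu=v\star\big(\chi_R\,(\mu-\mu_0)\big)$. Its transform is
$$
e_\mu^*(t)=\frac{v^*(t)}{(2\pi)^d}\int_{Q'}R^d\chi^*\big(R(t-u)\big)\,(\mu^*-\mu_0^*)(u)\,du .
$$
It is supported in $Q'$, and its derivatives of order at most $N$ are bounded by $CR^{d+N}\delta$. By Fourier inversion,
$$
|e_\mu|\leq\tau\rho,\qquad\text{where }\tau=C'R^{d+N}\delta
$$
and $C'$ depends only on $d,p,Q,Q'$. Consequently
$$
\mu'=\frac1{1+\tau}\Big(\chi_R\,\mu+(\tau\rho-e_\mu)\,dx+z_0\,\delta_0\Big),\qquad z_0=1-\int\chi_R\,d\mu_0,
$$
is a nonnegative measure. On $Q$ we have $(1+\tau)\mu'^*=(\chi_R\mu_0)^*+\tau\rho^*+z_0$, which does not depend on $\mu$. The value at $0$ shows that $\mu'$ has mass one. So $\{\mu':\mu\in\F\}$ is a $Q$-family, and its radius is at most $\kappa_p(Q)$. Finally, by \eqref{tv},
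$$
2^{1-p}\,W_p^p(\mu,\mu')\leq\int\|x\|^p(1-\chi_R)\,d\mu+\tau\int\|x\|^p\chi_R\,d\mu+2\tau\int\|x\|^p\rho(x)\,dx .
$$
Since $1-\chi_R(x)\leq C\min(1,\|x\|/R)$ and $\|x\|^p\chi_R(x)\leq CR^p$, the result follows with $s=d+N+p$. \qed

\subsection{Exact asymptotics and examples}\label{sec:ex}

\begin{thm}\label{ThGen}
Assume (L) and (U). Let $p\geq1$, let $w$ be a weight, and put $\ell=\liminf_{r\to\infty}w(r)/(\log r)^{p/\beta}$. Then $0<\kappa_p(\Omega)<\infty$, and
\begin{equation}\label{limit}
\lim_{n\to\infty}(\log n)^{p/\beta}\,\Rn=\kappa_p(\Omega)^p
\end{equation}
holds for every $M>0$ if and only if $\ell=\infty$. For any $M>0$, the risk $\Rn$ is of order $(\log n)^{-p/\beta}$ if and only if $\ell>0$. If $w(r)=\log^\gamma(e+r)$ with $\gamma\geq0$, it is of order $(\log n)^{-\min(\gamma,\,p/\beta)}$.
\end{thm}

\begin{proof}
The first assertion is part of Lemma \ref{basic}. The last term in Theorem \ref{ThU} is $o(1/T_n)$ if $\ell=\infty$, and $\mathcal O(1/T_n)$ if $\ell>0$. With Item 1 of Theorem \ref{ThL}, this proves that the two conditions are sufficient.

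If $\ell<\infty$, take $r_j\to\infty$ along which the lower limit is reached, and let $n_j=\lfloor r_j^p/M\rfloor$. Then $\log n_j\sim p\log r_j$ and $w((n_jM)^{1/p})\leq w(r_j)$. Item 3 of Theorem \ref{ThL} gives
$$\limsup_{n\to\infty}T_n^p\,\Rn\geq2^{-p-2}p^{p/\beta}M/\ell .$$
This is infinite if $\ell=0$, and it exceeds $\kappa_p(\Omega)^p$ if $M$ is large. The last assertion follows from the same three bounds.
\end{proof}

The limit \eqref{limit} also holds for the classes $\mathcal D_A(M,p,a)$ of \cite{DM} with $M>1$ (for $M\leq1$ they contain at most $\delta_0$). Such a class is contained in some $\mathcal D_w(M',p)$ with $w(r)=1+r$. Moreover, if $N$ is large, it contains the measures $g_i^{1/T_n}$ of the lower bound for large $n$, because the mixed moments which define it then tend to $1$.

\paragraph{Gaussian noise.}
Here $|\mu_\e^*|^2=e^{-\psi}$ with $\psi(t)=\langle t,\Sigma t\rangle$ and $\beta=2$, so $\Omega=E_\Sigma$. The exceptional set in (U) is empty for small $c$. Differentiating $\mu_\e^*(Tt)$ only produces polynomial factors, so (L) holds with $\lambda=\mu_\e$. This proves Items 1 and 2 of Theorem \ref{ThG}.

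\paragraph{Noise with moments of all orders.}
Assume that $\mu_\e$ has all its moments, that $\mu_\e^*$ does not vanish, and that $\log|\mu_\e^*(t)|^2=-\psi(t)+o(\|t\|^\beta)$ as $\|t\|\to\infty$. Then $T^{-\beta}\log|\mu_\e^*(Tt)|^2\to-\psi(t)$ uniformly on compact sets, which gives (U). If $\psi(t_0)>1$, the function $f(t)=\mu_\e^*(Tt)$ satisfies $|f|^2\leq e^{-b_0T^\beta}$ on a ball around $t_0$, for some $b_0>1$ and all large $T$. Its derivatives of order at most $m$ are $\mathcal O(T^m)$. Inequality \eqref{interp}, with $m$ so large that $b_0(1-|\alpha|/m)>1$, gives (L).

\paragraph{Stable noise.}
Let $0<\beta<2$ and $\mu_\e^*=e^{-\psi/2}$. If $\psi(t)=\langle t,\Sigma t\rangle^{\beta/2}$, then $\psi$ is smooth where it is positive, and we conclude as in the Gaussian case. If $\psi(t)=\sum_j|t_j|^\beta$, Condition (L) holds at $t_0$ with $\lambda$ the law of the vector obtained from $\e_1$ by setting to zero the coordinates in which $t_0$ vanishes. For instance, by Theorem \ref{ThC} below, the minimax $W_1$ risk for a standard Cauchy noise on $\R$ is equivalent to $\pi/\log n$.

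\paragraph{A Fourier transform with zeros.}
Add to a Gaussian noise an independent vector, uniform on $[-1,1]^d$, and keep $\psi(t)=\langle t,\Sigma t\rangle$. Condition (L) holds with $\lambda$ the Gaussian factor. Let $Q$ be compact with $\max_Q\psi\leq1-2\eta$, where $\eta>0$. Outside a subset of $Q$ of measure $\mathcal O(Te^{-\eta T^2/(2d)})$, each factor $\sin^2(Tt_j)/(Tt_j)^2$ is at least $e^{-\eta T^2/d}$. So (U) holds with $c=\eta/(3d)$, and the limit is the same as for the Gaussian noise alone.

\section{The value of the constant}\label{sec:const}

\subsection{Main result}

Let $B_d$ be the open unit ball of $\R^d$, so that $B_1=(-1,1)$.

\begin{thm}\label{ThC}
Let $p\geq1$.
\begin{enumerate}
\item For any open set $\Omega\ni0$ and any $d'\geq1$, $\ \kappa_p(\Omega\times\R^{d'})=\kappa_p(\Omega)$.
\item We have $\kappa_p(B_1)^p\geq\pi^p/(p+1)$, with equality for $p=1$ and $p=2$.
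\item For an absolute constant $c_0>0$, we have $c_0(d+p)\leq\kappa_p(B_d)\leq4(d+p)$. For fixed $p$,
$$
\frac1e\leq\liminf_{d\to\infty}\frac{\kappa_p(B_d)}d\leq\limsup_{d\to\infty}\frac{\kappa_p(B_d)}d\leq1 .
$$
\end{enumerate}
\end{thm}

Items 3 and 4 of Theorem \ref{ThG} follow, since in those cases $E_\Sigma$ is a rotation of $\sigma^{-1}B_{d_0}\times\R^{d-d_0}$.

\subsection{Proof of Theorem \ref{ThC}}

By Lemma \ref{basic}, it suffices to consider finite families when bounding $\kappa_p$ from above.

\subsubsection{Directions without noise}

If $\F$ is an $\Omega$-family, then $\{\mu\otimes\delta_0:\mu\in\F\}$ is an $(\Omega\times\R^{d'})$-family. Its radius is at least that of $\F$, because projections decrease $W_p$.

Conversely, let $\mu_1,\dots,\mu_m$ be an $(\Omega\times\R^{d'})$-family. Since $0\in\Omega$, these measures have the same second marginal $\gamma$. Write $\mu_i=\mu_{i,y}(dx)\gamma(dy)$. For fixed $t\in\Omega$, the complex measures $\mu_{i,y}^*(t)\gamma(dy)$ have the same Fourier transform, so they coincide. Using a countable dense set of values of $t$, we see that $(\mu_{i,y})_{i\leq m}$ is an $\Omega$-family for $\gamma$-almost every $y$. Let $(\nu_j)$ be dense in $(\mathcal P_p,W_p)$, let $\eta>0$, and let $j(y)$ be the first index with $\max_iW_p(\mu_{i,y},\nu_j)\leq\kappa_p(\Omega)+\eta$. By \eqref{convex}, the measure $\nu_{j(y)}(dx)\gamma(dy)$ is within $\kappa_p(\Omega)+\eta$ of every $\mu_i$. This proves Item 1.

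\subsubsection{A lower bound from lattices}

\begin{lem}\label{lattice}
Let $\Lambda\subset\R^d$ be a lattice whose dual $\Lambda^\circ=\{s:\langle s,x\rangle\in2\pi\Z\text{ for all }x\in\Lambda\}$ meets $B_d$ only at $0$. Let $V$ be the Voronoi cell of $\Lambda$ at $0$, with volume $|V|$. Then
$$\kappa_p(B_d)^p\geq\frac1{|V|}\int_V\|x\|^pdx .$$
\end{lem}

\begin{proof}
Let $0<L<1$. For $u\in V$, put $\mu_u=|V|\sum_{x\in\Lambda+u}k_L(x)\delta_x$. By Poisson's formula,
$$\mu_u^*(t)=\sum_{s\in\Lambda^\circ}e^{-i\langle s,u\rangle}k_L^*(t+s),$$
which equals $k_L^*(t)$ for $\|t\|<1-L$. So the $\mu_u$ are probability measures, and they form a $(1-L)B_d$-family. For any $\nu$, we have $W_p^p(\mu_u,\nu)\geq\int\operatorname{dist}(y,\Lambda+u)^p\,\nu(dy)$. By periodicity, the mean of the right side over $u\in V$ is $|V|^{-1}\int_V\|x\|^pdx$. This number is therefore at most $(1-L)^{-p}\kappa_p(B_d)^p$. Let $L\to0$.
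\end{proof}

The lattice $2\pi\Z$ gives the inequality in Item 2.

\subsubsection{Dimension one}

We need two kernels. Up to normalization, they are the error of the best band-limited $\mathbb L^1$ approximation of the sign function (see \cite{Vaa}) and the error of the best band-limited majorant of $|x|$ (see \cite{Lit}). We give a direct construction.

\begin{lem}\label{kernels}
There are real integrable functions $G_1$ and $G_2$ on $\R$ such that $G_1^*(t)=i/t$ and $G_2^*(t)=1/t^2$ for $|t|\geq1$, and
$$
\int|G_1|=\frac\pi2,\qquad G_2\geq0,\qquad\int G_2=\frac{\pi^2}6 .
$$
\end{lem}

\begin{proof}
Let $P_s(x)=s/(\pi(s^2+x^2))$, so that $P_s^*(t)=e^{-s|t|}$. Define
$$
G_1(x)=\int_0^\infty P_s(x)\frac{\sin x}{\sinh s}\,ds,\qquad
G_2(x)=\int_0^\infty P_s(x)\frac{1+\cos x}{1+\cosh s}\,s\,ds .
$$
Clearly $G_2\geq0$, and
$$
\int G_2=\int_0^\infty\frac{1+e^{-s}}{1+\cosh s}\,s\,ds=\int_0^\infty\frac{2s}{1+e^s}\,ds=\frac{\pi^2}6 .
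$$
Since $|\sin x|\leq|x|^{1/2}$, we have $\int P_s(x)|\sin x|\,dx\leq C\sqrt s$, so $G_1$ is integrable too. For $t\geq1$, the transforms of $P_s(x)\sin x$ and $P_s(x)(1+\cos x)$ are $ie^{-st}\sinh s$ and $e^{-st}(1+\cosh s)$. Integrating in $s$ gives $G_1^*(t)=i/t$ and $G_2^*(t)=1/t^2$. The case $t\leq-1$ follows by parity.

Finally, $G_1$ has the sign of $\sin x$. The Fourier series $\operatorname{sgn}(\sin x)=\frac4\pi\sum_{j\geq1\text{ odd}}\sin(jx)/j$ has uniformly bounded partial sums, and $\int G_1(x)\sin(jx)\,dx=1/j$. Hence $\int|G_1|=\frac4\pi\sum_{j\text{ odd}}j^{-2}=\pi/2$.
\end{proof}

\noindent\textbf{The case $p=1$.}
Let $\mu_1,\dots,\mu_m\in\mathcal P_1$ be a $B_1$-family, with distribution functions $F_1,\dots,F_m$. The integrable function $F_j-F_l$ has transform $(i/t)(\mu_j^*-\mu_l^*)$ for $t\neq0$. This equals $G_1^*\,(\mu_j^*-\mu_l^*)$, since both vanish on $B_1$. So the function $H=F_j-\mu_j\star G_1$ does not depend on $j$, up to null sets, and $\int|H-F_j|\leq\pi/2$ for all $j$.

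The function $H$ need not be monotone, so we rearrange it. For $f$ such that $f-\one_{[0,\infty)}$ is integrable, and for $0<u<1$, put
$$q_f(u)=\int\big(\one_{f(x)<u}-\one_{x<0}\big)\,dx .$$
This is finite, and $q_{F_j}$ is the quantile function of $\mu_j$. Let $\nu$ be the image by $q_H$ of the uniform law on $(0,1)$. Then
$$
W_1(\mu_j,\nu)\leq\int_0^1|q_{F_j}-q_H|\,du\leq\int\!\!\int_0^1\big|\one_{F_j(x)<u}-\one_{H(x)<u}\big|\,du\,dx\leq\int|F_j-H|\leq\frac\pi2 .
$$

\noindent\textbf{The case $p=2$.}
Let $\mu_1,\dots,\mu_m\in\mathcal P_2$ be a $B_1$-family. These measures have the same mean, which we may take to be $0$. We shall use as a center their supremum in the convex order. For a centered $\mu$, let $U_\mu(x)=\int(x-y)_+\,\mu(dy)$. The function $U_\mu(x)-x_+$ is nonnegative and tends to $0$ at $\pm\infty$, and Fubini's theorem gives
\begin{equation}\label{potential}
\int\big(U_\mu(x)-x_+\big)\,dx=\frac12\int y^2\,\mu(dy).
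\end{equation}
So $U_{\mu_j}-U_{\mu_l}$ is integrable. Its second derivative is $\mu_j-\mu_l$, so for $t\neq0$ its transform is $-(\mu_j^*-\mu_l^*)/t^2=-G_2^*\,(\mu_j^*-\mu_l^*)$. Hence, almost everywhere,
\begin{equation}\label{majorant}
U_{\mu_l}\leq U_{\mu_l}+\mu_l\star G_2=U_{\mu_j}+\mu_j\star G_2 .
\end{equation}
The function $U=\max_lU_{\mu_l}$ is convex, and $U(x)-x_+\to0$ at $\pm\infty$. Therefore $\nu=U''$ is a centered probability measure and $U=U_\nu$. Since $U_{\mu_j}\leq U_\nu$, Strassen's theorem (Lemma \ref{strassen}) provides $X\sim\mu_j$ and $X'\sim\nu$ with $\E(X'|X)=X$. By \eqref{potential} and \eqref{majorant}, $\nu$ has a finite second moment and
$$
W_2^2(\mu_j,\nu)\leq\E(X'-X)^2=\E X'^2-\E X^2=2\int(U-U_{\mu_j})\leq2\int G_2=\frac{\pi^2}3 .
$$
This completes the proof of Item 2.

\subsubsection{Dependence on $d$ and $p$}

\noindent\textbf{Upper bound.}
Let $m\geq p/2$ be an integer and $\omega=d/2+m$. The square of the Fourier transform of $(1-4\|t\|^2)_+^m$ is proportional to $J_\omega(\|x\|/2)^2\|x\|^{-2\omega}$, where $J_\omega$ is the Bessel function. Normalized, it is a density $f$ whose transform vanishes outside $B_d$. By polar coordinates and \eqref{weber},
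$$
\int\|x\|^{2m}f(x)\,dx=4^m\,\frac{\int_0^\infty J_\omega(r)^2r^{-1}dr}{\int_0^\infty J_\omega(r)^2r^{-2m-1}dr}
=\frac{4^m}{\binom{2m}m}\,\frac{d(d+2)\cdots(d+4m)}{d+2m}\leq(2m+1)(d+2m)^{2m}.
$$
The last step uses $4^m\leq(2m+1)\binom{2m}m$ and the inequality of arithmetic and geometric means. Lemma \ref{basic} and Jensen's inequality give
$$\kappa_p(B_d)\leq(2m+1)^{1/(2m)}(d+2m).$$
For $m=\lceil p/2\rceil$ this is at most $\sqrt3\,(d+p+2)\leq4(d+p)$. Letting $d\to\infty$ and then $m\to\infty$ gives $\limsup_d\kappa_p(B_d)/d\leq1$.

\medskip
\noindent\textbf{Lower bound in $d$.}
By Lemma \ref{mh}, we may apply Lemma \ref{lattice} with $\Lambda^\circ$ of covolume $|B_d|$. Then $|V|=(2\pi)^d/|B_d|$, which is the volume of a ball of radius $r=2\,\Gamma(d/2+1)^{2/d}\geq d/e$. Among sets of given volume, the centered ball minimizes the mean of $\|x\|$. By Jensen's inequality,
\begin{equation}\label{lowd}
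\kappa_p(B_d)\geq\frac d{d+1}\,r\geq\frac{d^2}{e(d+1)} .
\end{equation}

\noindent\textbf{Lower bound in $p$.}
By Item 1, $\kappa_p(B_d)\geq\kappa_p(B_1\times\R^{d-1})=\kappa_p(B_1)$. Let $m=\lceil p\rceil+1\leq3p$, and define
$$
u(x)=\Big(\frac{\sin(x/2m)}{x/2m}\Big)^{4m}\prod_{j=1}^m\Big(1-\frac{x^2}{j^2}\Big),\qquad\zeta=\sum_{j\in\Z}(-1)^ju(j)\,\delta_j .
$$
We have $u(0)=1$ and $u(j)=0$ for $1\leq|j|\leq m$. Since $m!\geq(m/e)^m$, we also have $|u(x)|\leq(4em/|x|)^{2m}$ for $|x|\geq m$. The transform $u^*$ is supported in $[-2,2]$, so Poisson's formula gives $\zeta^*(t)=\sum_{l\in\Z}u^*(t+\pi+2\pi l)=0$ on $B_1$. The positive and negative parts $\zeta^\pm$ thus have the same mass $z$, and the bound on $u$ gives $z\leq2(4e)^{2m}$. As $2m>p+1$, the measures $\zeta^\pm/z$ belong to $\mathcal P_p$, and they form a $B_1$-family. Now $\zeta^+$ has an atom of mass $1$ at the origin, while $\zeta^-([-m,m])=0$. Hence
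$$
2\kappa_p(B_1)\geq W_p(\zeta^+/z,\zeta^-/z)\geq mz^{-1/p}\geq\frac p{2(4e)^6}.
$$
Together with \eqref{lowd}, this proves Item 3. \qed

\section{Discussion}\label{sec:disc}

Theorem \ref{ThGen} reduces the statistical problem to the computation of $\kappa_p(\Omega)$, which we have carried out only in part. For $1<p<2$ we have
$$\pi(p+1)^{-1/p}\leq\kappa_p(B_1)\leq\pi/\sqrt3 ,$$
because $W_p\leq W_2$ and Lemma \ref{regular} allows us to use families with second moments. We expect the lower bound to be the true value in this range, but we have no proof. It is not the true value for large $p$, since $\kappa_p(B_1)$ grows linearly in $p$.

In large dimension our two bounds differ by a factor $e$. This gap is related to sphere packing. By Lemma \ref{lattice}, the equivalence $\kappa_p(B_d)\sim d/e$ would imply that no lattice packing has density larger than $2^{-d+o(d)}$.

The estimators of \cite{CCDM,DM} aim at $\mu\star f$ for a nonnegative band-limited kernel $f$. A density on $\R$ whose transform vanishes outside $B_1$ has second moment at least $\pi^2$ \cite{Boh}. So, with the same range of frequencies, their squared $W_2$ bias at a Dirac mass is at least three times the optimal value. On the other hand they are explicit, whereas the estimator of Section \ref{sec:up} is not designed for computation. It would be useful to have a practical procedure with the optimal constant.

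\appendix

\section{Some known lemmas}

\begin{lem}[{\cite[Theorems 4.8 and 6.15]{Vil}}]
For measurable families of probability measures $(\mu_y)$, $(\nu_y)$ and a probability measure $\gamma$,
\begin{equation}\label{convex}
W_p^p\Big(\int\mu_y\,\gamma(dy),\int\nu_y\,\gamma(dy)\Big)\leq\int W_p^p(\mu_y,\nu_y)\,\gamma(dy).
\end{equation}
For any probability measures $\mu$ and $\nu$,
\begin{equation}\label{tv}
W_p^p(\mu,\nu)\leq2^{p-1}\int\|x\|^p\,|\mu-\nu|(dx).
\end{equation}
\end{lem}

\begin{lem}[\cite{Str}]\label{strassen}
If $\mu,\nu\in\mathcal P_1$ are centered measures on $\R$ with $U_\mu\leq U_\nu$, there exist $X\sim\mu$ and $X'\sim\nu$ such that $\E(X'|X)=X$.
\end{lem}

\begin{lem}[Minkowski--Hlawka, {\cite[Chapter VI]{Cas}}]\label{mh}
There is a lattice in $\R^d$ of covolume $|B_d|$ which meets $B_d$ only at $0$.
\end{lem}

\begin{lem}[\cite{Nir}]
For a ball $O$ and integers $0\leq j<m$, there is $C$ such that, for all $f\in C^m(\overline O)$,
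\begin{equation}\label{interp}
\|f\|_{C^j(O)}\leq C\,\|f\|_{C^0(O)}^{1-j/m}\,\|f\|_{C^m(O)}^{j/m}.
\end{equation}
\end{lem}

\begin{lem}[{\cite[\S13.41]{Wat}}]
For an integer $j$ with $0\leq j<\omega$,
\begin{equation}\label{weber}
\int_0^\infty J_\omega(r)^2\,r^{-2j-1}dr=\frac1{2^{2j+1}}\binom{2j}j\frac{\Gamma(\omega-j)}{\Gamma(\omega+j+1)} .
\end{equation}
\end{lem}

\section{Auxiliary results}

\begin{lem}\label{basic}
\begin{enumerate}
\item If each member of a family is moved by at most $\eta$ in $W_p$, the radius changes by at most $\eta$.
\item The radius of $\F\subset\mathcal P_p$ is the supremum of the radii of its finite subfamilies.
\item The constant $\kappa_p(\Omega)$ is nonincreasing in $\Omega$ and invariant under rotations, and $\kappa_p(S\Omega)=\kappa_p(\Omega)/S$ for $S>0$.
\item If $f$ is a density and $f^*$ vanishes outside $\Omega$, then $\kappa_p(\Omega)^p\leq\int\|x\|^pf(x)\,dx$.
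\item For $\Omega=\{\psi<1\}$ as in Section \ref{sec:low}, we have $0<\kappa_p(\Omega)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Items 1 and 3 follow from the definitions. For Item 2, let $r$ exceed the radius of every finite subfamily. The balls $\{\nu:W_p(\mu,\nu)\leq r\}$, $\mu\in\F$, then have the finite intersection property. They are tight, and they are weakly closed because $W_p$ is weakly lower semicontinuous. So they are weakly compact and have a common point.

In Item 4, the measure $\mu\star f$ is the same for all members $\mu$ of an $\Omega$-family, and $W_p^p(\mu,\mu\star f)\leq\int\|x\|^pf$. Taking $f=k_L$ with $L$ small gives the finiteness in Item 5. Finally, by continuity and homogeneity, there is $t_0$ such that $\psi>1$ on the unit balls centered at $\pm t_0$. The two distinct densities \eqref{fpm} then form an $\Omega$-family, so $\kappa_p(\Omega)>0$.
\end{proof}

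\end{document}
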